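\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Prob}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\eps}{\epsilon}
\newcommand{\s}{\varphi}
\newcommand{\sg}{\sigma}
\newcommand{\La}{\Lambda}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cN}{\mathcal N}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\mathrm d}
\newcommand{\Fa}{F^{\mathrm a}_N}
\newcommand{\Ja}{J^{\mathrm a}}
\newcommand{\capa}{\operatorname{cap}}
\newcommand{\var}{\operatorname{var}}

\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{pro}[teo]{Proposition}
\newtheorem{rem}[teo]{Remark}

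\begin{document}

\title[An interface above an arbitrary IID wall]
{Interface repulsion from an arbitrary IID hard wall}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the harmonic crystal $\s$ on $\Z^d$, $d\ge3$, constrained to lie above an independent IID wall $\sg$ in a domain of diameter of order $N$. Bertacchi and Giacomin found the exponential cost of this constraint for sub--Gaussian, Gaussian and stretched exponential upward tails, assuming an integrable downward tail. We find the quenched cost, the annealed cost and the height of the interface at each site for \emph{every} law of the wall, which may even be absent from a positive fraction of the sites. We deduce a necessary and sufficient condition for the quenched and annealed costs to be equivalent; the borderline is at lognormal tails. For power law tails the capacity is replaced by a nonlinear variational problem if the index exceeds $2$, and the quenched cost has a stable limit law if the index is below $2$. For tails $\exp(-(1+o(1))t^2/2Q)$ we show that the mean difference of the two costs is $N^{d-4(G+Q)/(G+2Q)+o(1)}$, where $G$ is the variance of $\s_0$. In dimension three this gives a transition at $Q=G/2$, below which the quenched and annealed probabilities themselves are equivalent.
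\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{The harmonic crystal}
Let $\Pi$ be the transition matrix of the simple random walk on $\Z^d$, $d\ge3$, let $G(x,y)=\sum_{j\ge0}\Pi^j(x,y)$ and put $G=G(0,0)$. The harmonic crystal, or lattice free field, is the centered Gaussian field $\s$ with covariance $G(\cdot,\cdot)$. Its law is $\Prob$ and its formal Hamiltonian is $\cE/2$, where
\[
\cE(f)=\|f\|^2=\frac1{4d}\sum_{x,y:|x-y|=1}(f_x-f_y)^2 .
\]
We write $\cH$ for the completion in this norm of the finitely supported functions, and $\cE(\cdot,\cdot)$ for its scalar product. Fix a bounded Lipschitz domain $D\subset\R^d$ and set
\[
D_N=ND\cap\Z^d,\qquad
\mathrm{Cap}(D)=\inf\Big\{\frac1{2d}\int|\nabla f|^2:\ f\in C_c^\infty(\R^d),\ f=1\text{ on }D\Big\}.
\]

\subsection{Entropic repulsion from flat and random walls}
A wall is a field $\sg\in[-\infty,\infty)^{\Z^d}$, independent of $\s$, with law $\bP$. The repulsion event and its quenched and annealed costs are
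\[
\Omega^+_{N,\sg}=\{\s_x\ge\sg_x\text{ for all }x\in D_N\},\quad
F_N=-\log\Prob(\Omega^+_{N,\sg}),\quad
\Fa=-\log\bE\,\Prob(\Omega^+_{N,\sg}).
\]
We set $\Prob^+=\Prob(\,\cdot\,|\,\Omega^+_{N,\sg})$ and $m_x=\E^+\s_x$.

For $\sg\equiv0$, Bolthausen, Deuschel and Zeitouni \cite{BDZ} proved that $F_N\sim2G\,\mathrm{Cap}(D)N^{d-2}\log N$, and the interface rises to height $\sqrt{4G\log N}$ \cite{BDZ,DG}. Our starting point is the theorem of Bertacchi and Giacomin \cite[Theorem 1.1]{BG}: if $\sg$ is IID, $\bE\sg_0^-<\infty$ and
\begin{equation}\label{eq:gauss}
\lim_{t\to\infty}t^{-2}\log\bP(\sg_0>t)=-\frac1{2Q}\qquad\text{for some }Q>0,
\end{equation}
then $\bP$--a.s.
\begin{equation}\label{eq:BG}
F_N\sim\Fa\sim2(G+Q)\,\mathrm{Cap}(D)\,N^{d-2}\log N .
\end{equation}
They obtain similar results for sub--Gaussian and stretched exponential tails, and they find the height at most sites. They conjecture that no condition on $\sg_0^-$ is needed, even if the wall is present at each site only with positive probability, and they leave power law tails open \cite[\S1.6 and Remark 5.3]{BG}.

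Later work treats a wall which is itself a harmonic crystal \cite{BG2}, random conductances above a flat wall \cite{CP}, general stationary Gaussian fields \cite{FFM}, and a flat wall lowered to a critical depth \cite{LS}; see also the survey \cite{V}. For IID walls we know of no improvement on \cite{BG}.

\subsection{Main results: the case of an arbitrary law}
Our only standing hypothesis is:
\begin{center}
$\sg$ is IID with values in $[-\infty,\infty)$, and $\bP(\sg_0>-\infty)>0$.
\end{center}
Let $\tau(t)=\Prob(\s_0>t)$ and $v(t)=-\log(1-\tau(t))$, with $\tau(\infty)=v(\infty)=0$. Define
\[
p(t)=\bE\,\tau(t-\sg_0)=\bP\otimes\Prob(\sg_0-\s_0>t),\qquad
W_N(t)=\frac1{|D_N|}\sum_{y\in D_N}v(t-\sg_y),
\]
and, for $W:\R\to[0,\infty)$,
\[
\cJ_N(W)=\inf_{f\in\cH}\Big\{\frac12\cE(f)+\sum_{x\in D_N}W(f_x)\Big\}.
\]

\begin{teo}\label{th:main}
As $N\to\infty$,
\[
F_N\sim\cJ_N(W_N)\quad\bP\text{--a.s.},\qquad\text{and}\qquad \Fa\sim\cJ_N(p).
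\]
\end{teo}

To leading order, then, the quenched cost depends on the wall only through its empirical distribution.

The function $p$ is continuous and decreases strictly to $0$. For large $N$ we may thus define $\ell_N<h_N$ by
\[
p(h_N)=N^{-2},\qquad p(\ell_N)=N^{-2}(\log N)^2 .
\]
Let $U$ be the smallest nonnegative superharmonic function on $\Z^d$ such that $U\ge\sg\vee\ell_N$ on $D_N$. It gives the height at all sites, including those near high spikes of the wall.

\begin{teo}\label{th:height}
$\bP$--a.s.,
\[
\lim_{N\to\infty}\sup_{x\in\Z^d}\Big|\frac{m_x}{U_x}-1\Big|=0,\qquad
\lim_{N\to\infty}\max_{x\in D_N}\E^+\Big[\Big(\frac{\s_x}{U_x}-1\Big)^2\Big]=0 .
\]
\end{teo}

Formula \eqref{eq:BG} makes two assertions: the cost is that of a rigid translation, and quenched equals annealed. The next theorem gives the exact range of validity of each.

\begin{teo}\label{th:crit}
\begin{enumerate}
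\item The relation $F_N\sim\frac12\mathrm{Cap}(D)N^{d-2}h_N^2$ holds $\bP$--a.s. for every $D$ if and only if
\begin{equation}\label{eq:R0}
\lim_{t\to\infty}p(\lambda t)/p(t)=0\qquad\text{for every }\lambda>1 .
\end{equation}
In that case $|D_N|^{-1}\sum_{x\in D_N}\E^+|\s_x/h_N-1|\to0$, $\bP$--a.s.
\item For any given $D$, $F_N/\Fa\to1$ $\bP$--a.s. (equivalently, in probability) if and only if
\begin{equation}\label{eq:R1}
\lim_{t\to\infty}t\,p(\lambda t)/p(t)=0\qquad\text{for every }\lambda>1 .
\end{equation}
\end{enumerate}
\end{teo}

Under \eqref{eq:gauss}, Laplace's method gives $\log p(t)\sim-t^2/(2(G+Q))$. So \eqref{eq:R1} holds, $h_N^2\sim4(G+Q)\log N$, and \eqref{eq:BG} is true without any condition on $\sg_0^-$, as conjectured. The other two regimes of \cite{BG} also satisfy \eqref{eq:R1}. Lognormal walls separate the two conditions: if $\log\sg_0$ is centered Gaussian with variance $s^2$, then \eqref{eq:R0} holds but $F_N/\Fa\to e^{4s^2}$ (Remark~\ref{rem:logn}).

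\subsection{Power law and almost Gaussian tails}
For $\beta>0$ set
\[
I_\beta(D)=\min\Big\{\frac1{4d}\int_{\R^d}|\nabla f|^2+\int_Df^{-\beta}:\ 0\le f\in\dot H^1(\R^d)\Big\}\in(0,\infty).
\]
The minimizer $f_\beta$ is unique by strict convexity.

\begin{teo}\label{th:power}
Let $t\mapsto\bP(\sg_0>t)$ be regularly varying with index $-\alpha<0$, so that $h_N=N^{2/\alpha+o(1)}$.
\begin{enumerate}
\item If $\alpha>2$, put $\theta=[G(\alpha-1)(\alpha-2)]^{-1}$. Then $\bP$--a.s.
\[
F_N\sim\theta^{2/\alpha}I_{\alpha-2}(D)\,N^{d-2}h_N^2,
\]
and $r\mapsto m_{\lfloor Nr\rfloor}/h_N$ converges to $\theta^{1/\alpha}f_{\alpha-2}$ in Lebesgue measure on $D$.
\item If $\alpha\le2$, then $\bP$--a.s.
\[
F_N\sim\frac1{2G}\sum_{x\in D_N}\big((\sg_x-h_N)^+\big)^2 .
\]
For $\alpha<2$ one may replace $h_N$ by $0$ here, and $F_N$, suitably normalized, converges in law to a positive stable variable of index $\alpha/2$.
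\item For every $\alpha$, $\Fa\sim I_\alpha(D)N^{d-2}\hat h_N^2$, where $\hat h_N=N^{2/(2+\alpha)+o(1)}$ is the positive solution of $N^2p(t)=t^2$.
\end{enumerate}
\end{teo}

In the setting of \eqref{eq:BG}, that formula gives $F_N-\Fa=o(N^{d-2}\log N)$. We find the true exponent.

\begin{teo}\label{th:gap}
Assume \eqref{eq:gauss} and set $\gamma=d-4(G+Q)/(G+2Q)$. Then
\[
\bE F_N-\Fa=N^{\gamma+o(1)},\qquad \var_{\bP}(F_N)\le N^{\gamma+o(1)} .
\]
In particular, in $\bP$--probability:
\begin{enumerate}
\item if $d=3$ and $Q<G/2$, then $\Prob(\Omega^+_{N,\sg})/\bE\,\Prob(\Omega^+_{N,\sg})\to1$;
\item if $d=3$ and $Q>G/2$, or if $d\ge4$, this ratio is $\exp(-N^{\gamma+o(1)})$, with $\gamma>0$.
\end{enumerate}
\end{teo}

\subsection{On the results and on the strategies of proof}
Think of an interface at height $t$. A spike of height $s\gg t$ costs about $(s-t)^2/2G$ in the quenched model, while the annealed model removes spikes at a cost of order one each. There are about $N^dp(t)$ troublesome sites, and a translation costs about $N^{d-2}t^2$. The balance is therefore at $N^2p(t)\approx1$ in the first model and at $N^2p(t)\approx t^2$ in the second. Condition \eqref{eq:R1} says that these two heights are equivalent.

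The proofs work with the conditional mean $m$. It is nonnegative whatever the wall, which is why $\sg^-$ plays no role. A one--dimensional conditioning (Lemma~\ref{lem:local}) shows that $m\ge(1-o(1))\ell_N$ on $D_N$, and reduces the problem to the obstacle problem solved by $U$. We homogenize this problem conditionally on the heights of the spikes, so that no moments are needed. The annealed bound and Theorem~\ref{th:gap} come from revealing the wall one site at a time.

Several ingredients have precedents. Lower bounds by translation and FKG go back to \cite{BDZ,BG}. Superharmonicity of the conditional mean is used for pointwise height bounds in \cite{CP}, and Lemma~\ref{lem:wiener} is a simple solidification estimate of the kind used there. A Dirichlet energy plus a one--site potential governs the critical flat wall in \cite{LS}. That thin obstacles homogenize into an extra potential is classical in analysis \cite{CM,DT,CaM}. The count \eqref{eq:count} imitates the mistake bound for the perceptron algorithm.

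We do not treat dependent walls, and Theorem~\ref{th:gap} does not decide whether the ratio tends to $1$ when $d=3$ and $Q=G/2$.

\subsection{Plan of the paper, notation and preliminaries}
Sections~\ref{sec:LB} and~\ref{sec:UB} together prove Theorem~\ref{th:main}. Theorem~\ref{th:height} is proved in Section~\ref{sec:height}, Theorems~\ref{th:crit} and~\ref{th:power} in Section~\ref{sec:regimes}, and Theorem~\ref{th:gap} in Section~\ref{sec:gap}.

Throughout, $N$ is large, the constants $c,C$ do not depend on $N$, and $x_N\preceq y_N$ means $x_N\le(1+o(1))y_N$. We denote by $\cN$ a standard Gaussian variable, with probability $P$ and expectation $E$. We abbreviate
\begin{gather*}
\La=D_N,\quad n=|\La|,\quad \ell=\ell_N,\quad h=h_N,\quad K=(\log N)^2,\quad b=(\log N)^{1/4},\\
\pi(t)=\bP(\sg_0>t)\le2p(t),\qquad \hat p(t)=n^{-1}\sum_{x\in\La}\tau(t-\sg_x).
\end{gather*}
Since $p(t)\ge c\,\tau(t+C)$ and $G\ge1$, we have $\ell\ge\sqrt{\log N}\gg b$. Note also that $Ke^{-b^2/8G}\to0$. By the Chernoff bound, outside an event of probability $2\exp(-cN^{d-2})$,
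\begin{equation}\label{eq:emp}
\tfrac12KN^{-2}\le\hat p(\ell)\le2KN^{-2},\qquad \hat p(h)\le2N^{-2}.
\end{equation}

\subsubsection*{One--site estimates}
The usual Gaussian tail bounds give, for a constant $r_0$,
\begin{align}
\tau(t+r)&\le e^{-r^2/2G}\tau(t),\quad |v'(t+r)|\le Ce^{-r^2/2G}\tau(t) &&(t\ge0,\ r\ge1),\label{eq:E1}\\
(t^-)^2/2G&\le v(t)\le C\big((t^-)^2+\tau(t)\big)&&(t\in\R),\label{eq:E2}\\
v(t+r)&\le (t^-)^2/2G+2e^{-r^2/8G}\tau(t)&&(t\in\R,\ r\ge r_0).\label{eq:E3}
\end{align}
For \eqref{eq:E3}, if $t\ge-r/2$ use $v\le2\tau$ on $[0,\infty)$. Otherwise use $v(-s)\le s^2/2G+C(1+s)$ with $s=(t+r)^-\le|t|-r/2$. Next, for every real $a$,
\begin{equation}\label{eq:mills}
E[\cN\,|\,\cN\ge a]\ge E[\cN\vee a]=E(a+\cN)^+ .
\end{equation}
Since $|v'(t)|=G^{-1/2}E[\cN\,|\,\cN\ge-t/\sqrt G]$, this implies
\begin{equation}\label{eq:E4}
|v'(t-r)|\ge r\,\tau(t)/G\qquad(t\in\R,\ r\ge0).
\end{equation}

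\subsubsection*{Potential theory}
Recall that $G(x,y)\asymp(1+|x-y|)^{2-d}$ \cite{Law}. For finitely supported $\nu$ put $(\cG\nu)_x=\sum_yG(x,y)\nu_y$, so that $\cE(\cG\nu,f)=\langle\nu,f\rangle=\sum_x\nu_xf_x$. As $\cG\one_\La\le CN^2$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:sob}
f_x^2\le G\|f\|^2,\qquad n^{-1}\sum_{x\in\La}|f_x|\le CN^{1-d/2}\|f\|\qquad(f\in\cH).
\end{equation}
Let $\psi_x$ be the probability that the walk from $x$ hits $\La$. It is classical (see e.g. \cite[\S1.1]{LS}) that
\[
\kappa:=\capa(\La)=\|\psi\|^2\sim\mathrm{Cap}(D)N^{d-2}.
\]
Integrating $\cG\nu$ against the equilibrium measure of a finite set $A$ shows that
\begin{equation}\label{eq:cap}
\nu(A)\le\capa(A)\max_A\cG\nu\qquad(\nu\ge0).
\end{equation}
For an obstacle $a$ on $\La$, the element $f^*$ of least norm in $\{f\in\cH:f\ge a\text{ on }\La\}$ is the smallest nonnegative superharmonic majorant of $a$. It has the form $\cG\nu$ with $\nu\ge0$ carried by $\La$, and every competitor $f$ satisfies
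\begin{equation}\label{eq:pyth}
\|f-f^*\|^2\le\|f\|^2-\|f^*\|^2 .
\end{equation}
In particular $\|U\|^2\ge\ell^2\kappa$. For an integer $T\ge1$ we use the truncated Green function
\[
k^x=\sum_{j<T}\Pi^j(x,\cdot)=\cG\big(\delta_x-\Pi^T(x,\cdot)\big),\qquad G_T=k^x_x .
\]
It satisfies $0\le k^x\le G_T$, $\sum_yk^x_y=T$ and $\|k^x\|^2\le G_T$, and $1\le G_T\nearrow G$.

Given $\delta>0$, let $L=\lfloor\delta N\rfloor$. A \emph{box} is a set $z+\{0,\dots,L-1\}^d$, $z\in L\Z^d$, contained in $\La$.

\begin{lem}\label{lem:wiener}
For all $c_0,\eps>0$ there is $\delta>0$ such that the following holds for large $N$. If $f\ge0$ is superharmonic, $t>0$, and $\capa(B\cap\{f\ge t\})\ge c_0L^{d-2}$ for every box $B$, then $f\ge(1-\eps)t$ on $\La$.
\end{lem}

\begin{proof}
Here the constants do not depend on $\delta$. Let $A=\{f\ge t\}$, $x\in\La$ and $CL\le r\le cN$. By the interior cone condition the ball $B(x,r)$ contains at least $c(r/L)^d$ boxes. For each of them take the multiple of the equilibrium measure of $A\cap B$ with mass $c_0L^{d-2}$. The sum of these measures has mass at least $cr^d/L^2$ and potential at most $C(r/L)^2$. By \eqref{eq:cap}, $\capa(A\cap B(x,r))\ge cr^{d-2}$.

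The walk therefore hits $A\cap B(x,r)$ with probability at least some $c_1>0$ from any point of $B(x,r+1)$. If $R$ is a large constant, it does so with probability at most $c_1/2$ from outside $B(x,Rr)$. Apply the strong Markov property along radii in geometric progression of ratio $R$. The walk from $x$ then avoids $A$ with probability at most $C\delta^{c}$. Finally $f_x$ is at least $t$ times the probability of hitting $A$.
\end{proof}

\subsubsection*{A fixed wall}
The finite dimensional marginals of $\Prob$ and $\Prob^+$ have log--supermodular densities, so both measures satisfy the FKG inequality \cite{Pre}. We write $F(\sg)$ and $m^\sg$ when the wall varies.

\begin{lem}\label{lem:basic}
For every $\sg\in[-\infty,\infty)^\La$:
\begin{enumerate}
\item $m=\cG\mu$, with $\mu$ carried by $\La$ and $0\le\mu_x\le|v'(-\sg_x)|$. Thus $m$ is a nonnegative superharmonic majorant of $\sg$.
\item $F(\sg)\ge\|m\|^2/2$.
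\item $\sqrt{2F(\sg)}\le\|f\|+\big(2\sum_{x\in\La}v(f_x-\sg_x)\big)^{1/2}$ for every $f\in\cH$.
\item $m^\sg\le f+m^{\sg-f}$ if $f=\cG\nu$ with $\nu\ge0$ finitely supported.
\item $\Prob^+(\pm(\s_x-m_x)\ge r)\le e^{-r^2/2G}$ for all $x$ and $r\ge0$.
\end{enumerate}
\end{lem}

\begin{proof}
For $f=\cG\nu$ the Cameron--Martin formula gives
\begin{equation}\label{eq:CM}
\log\E^+e^{\langle\nu,\s\rangle}=\tfrac12\|f\|^2+F(\sg)-F(\sg-f).
\end{equation}
Differentiating at $\nu=0$ we get $m=\cG\mu$ with $\mu_x=\partial F/\partial\sg_x$, and $\mu_x=0$ if $\sg_x=-\infty$. Let $g$ be the density of $\s_0$, and $R(t)$ the probability of the constraints outside $x$ given $\s_x=t$. As $R$ is nondecreasing,
\[
\mu_x=\frac{g(\sg_x)R(\sg_x)}{\int_{\sg_x}^\infty gR}\le\frac{g(\sg_x)}{\tau(\sg_x)}=|v'(-\sg_x)| .
\]
This proves (1). Jensen's inequality in \eqref{eq:CM} with $\nu=\mu$, and $F(\sg-f)\ge0$, give (2). By (1) and (2), the derivative of $F$ in a direction $f\in\cH$ has modulus $|\cE(m,f)|\le\sqrt{2F}\|f\|$. Hence $\sqrt{2F(\sg)}\le\|f\|+\sqrt{2F(\sg-f)}$, and FKG gives (3). The function $f+m^{\sg-f}$ is the mean of $\Prob^+$ tilted by the increasing weight $e^{\langle\nu,\s\rangle}$, so (4) also follows from FKG. Finally $F$ is convex, because Gaussian measures are log--concave \cite{Prek}. So \eqref{eq:CM} is at most $\frac12\|f\|^2+\langle\nu,m\rangle$, and multiples of $\nu=\delta_x$ give (5).
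\end{proof}

\section{Probability lower bounds: quenched and annealed estimates}\label{sec:LB}

We pass through an intermediate problem, which only sees the spikes above $\ell$:
\[
V(t)=\frac1{2Gn}\sum_{y\in\La}\big((\sg_y-t)^+\big)^2,\qquad
J=\min_{f\in\cH:\,f\ge\ell\text{ on }\La}\Big\{\frac12\|f\|^2+\sum_{x\in\La}V(f_x)\Big\}.
\]
Let $u$ be its minimizer and $\bar u$ the average of $u$ on $\La$. Note that $J\ge\ell^2\kappa/2$. By \eqref{eq:sob} and the convexity of $V$,
\begin{equation}\label{eq:ubar}
J\ge cN^{d-2}\bar u^2+nV(\bar u).
\end{equation}

\begin{pro}\label{pro:LBq}
$\bP$--a.s., $F_N\preceq\frac12\|U\|^2\preceq J\preceq\cJ_N(W_N)$.
\end{pro}

\begin{proof}
By Borel--Cantelli, \eqref{eq:emp} holds for all large $N$.

\emph{First inequality.} Use Lemma~\ref{lem:basic}(3) with $f=U+b\psi$. We have $\|b\psi\|=o(\|U\|)$, and by \eqref{eq:E3}
\[
\sum_{x\in\La}v(U_x+b-\sg_x)\le2e^{-b^2/8G}n\hat p(\ell)=o(N^{d-2}).
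\]

\emph{Second inequality.} Condition on the list $s_1\ge\dots\ge s_M$ of the values of $\sg$ in $\La$ which exceed $\ell$. As $M\le2n\hat p(\ell)$, it is enough to consider lists with $M\le CKN^{d-2}$. Now $u$ and $J$ are deterministic, and the positions $X_i'$ of the spikes are a uniform sample without replacement from $\La$. We realize them as follows. Take $X_1,\dots,X_M$ independent and uniform in $\La$. Put $X_i'=X_i$ if $X_i\notin\{X_1',\dots,X_{i-1}'\}$, and otherwise choose $X_i'$ uniformly among the free sites. Then
\begin{equation}\label{eq:couple}
\bP(X_i'\ne X_i)\le CKN^{-2},\qquad \sg_{X_i}\ge s_i .
\end{equation}
The second property holds because higher spikes are placed first.

The Euler--Lagrange equation for $u$ is
\begin{equation}\label{eq:EL}
u=\cG\nu+\cG\bar\mu,\qquad \bar\mu_x=\frac{\one_\La(x)}{Gn}\sum_i(s_i-u_x)^+,
\end{equation}
with $\nu\ge0$ carried by $\La\cap\{u=\ell\}$. In particular $\cG\nu\le\ell$, by the maximum principle. From $s_i\le(s_i-\bar u)^++\bar u$, \eqref{eq:ubar} and \eqref{eq:EL} we obtain in turn
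\begin{equation}\label{eq:apriori}
\sum_is_i^2\le CKJ,\qquad\sum_is_i\le CKN^{d/2-1}\sqrt J,\qquad\max u\le CKN^{1-d/2}\sqrt J .
\end{equation}
Set $a_i=(s_i-u_{X_i})^+$ and $H=\sum_ia_i^2/2G$, so that $\bE H=\sum_{x\in\La}V(u_x)$. The variable $a_i^2$ ranges in an interval of length $2s_i\max u$. By Hoeffding's inequality, for $\eps\in(0,1)$,
\begin{equation}\label{eq:hoeff}
\bP\big(\,\big|\tfrac12\|u\|^2+H-J\big|>\eps J\big)\le2\exp(-c\eps^2N^{d-2}/K^3).
\end{equation}

Fix $T$ with $G/G_T\le1+\eps$ and consider
\begin{equation}\label{eq:trial}
f=u+w_1+w_2,\qquad w_1=\max_i\frac{a_ik^{X_i}}{G_T},\qquad w_2=\sum_{i:X_i'\ne X_i}s_i\one_{\{X_i'\}} .
\end{equation}
Then $f\ge\sg\vee\ell$ on $\La$. The energy of a maximum is at most the sum of the energies, so $\frac12\|w_1\|^2\le(1+\eps)H$. The measure $\nu+\bar\mu$ has mass $\cE(u,\psi)\le\sqrt{2J\kappa}$. Hence the nonnegative variables $\cE(u,w_1)=\langle\nu+\bar\mu,w_1\rangle$ and $\|w_2\|^2$ satisfy
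\[
\bE\,\cE(u,w_1)\le\sqrt{2J\kappa}\;\frac Tn\sum_is_i\le\frac{CTK}{N^2}J,\qquad
\bE\|w_2\|^2\le\frac{CK}{N^2}\sum_is_i^2\le\frac{CK^2}{N^2}J .
\]
By Markov's inequality both are at most $\eps^2J$, except with a probability which is summable in $N$, uniformly in the list. With \eqref{eq:hoeff} and Borel--Cantelli we get $\frac12\|U\|^2\le\frac12\|f\|^2\le(1+C\eps)J$ for all large $N$.

\emph{Third inequality.} The minimizer $f$ of the convex problem $\cJ_N(W_N)$ satisfies $f=\cG(|W_N'(f)|\one_\La)$. On $A=\La\cap\{f<(1-\eps)\ell\}$ we have $|W_N'(f)|\ge\eps\ell\hat p(\ell)/G$, by \eqref{eq:E4}. So \eqref{eq:cap} gives
\[
|A|\le\frac{G\kappa}{\eps\hat p(\ell)}=o(N^d).
\]
For any fixed $\delta$, the set $A$ thus covers less than half of each box $B$, and \eqref{eq:cap} with $\nu=\one_B$ gives $\capa(B\setminus A)\ge c_0(d)L^{d-2}$. By Lemma~\ref{lem:wiener}, $(1-\eps)^{-2}f$ is a competitor for $J$. As $V$ is nonincreasing and $V\le W_N$, we conclude that $J\le(1-\eps)^{-4}\cJ_N(W_N)$.
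\end{proof}

We turn to the annealed model and write $\Ja=\cJ_N(p)$. The infimum may be restricted to $f\ge0$. If such an $f$ is at most $\ell$ on half of $\La$, then $\sum_xp(f_x)\ge cKN^{d-2}$. If not, $\|f\|^2\ge c\ell^2N^{d-2}$ by \eqref{eq:sob}. Hence
\begin{equation}\label{eq:Ja}
\Ja\ge cN^{d-2}\log N .
\end{equation}

\begin{pro}\label{pro:LBa}
$\Fa\preceq\Ja$.
\end{pro}

\begin{proof}
Take $f\ge0$ which attains $\Ja$ up to an error $1$, and let $A=\{\sg\le f+b\text{ on }\La\}$. Uniformly in $t\ge0$ we have $\pi(t+b)=o(1)$ and $\pi(t+b)\le p(t)/(1-\tau(b))$. Therefore $-\log\bP(A)\preceq\sum_{x\in\La}p(f_x)$. On $A$, by \eqref{eq:E3},
\[
\sum_{x\in\La}v(f_x+2b-\sg_x)\le2e^{-b^2/8G}\sum_{x\in\La}\tau(f_x-\sg_x).
\]
Conditioning on $A$ lowers $\sg$, so the right side has conditional mean $o(\Ja)$. Apply Lemma~\ref{lem:basic}(3) to $f+2b\psi$ and use \eqref{eq:Ja}. With conditional probability at least $1/2$ we get $F_N\le\frac12\|f\|^2+o(\Ja)$, and the claim follows.
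\end{proof}

\section{Probability upper bounds: quenched and annealed estimates}\label{sec:UB}

Both upper bounds rest on the following estimate of the conditional mean.

\begin{pro}\label{pro:floor}
For every $\eps\in(0,1)$ there are $K_0,N_0,c>0$ such that, if $N\ge N_0$, $t\ge\eps\sqrt{\log N}$ and $N^2p(t)\ge K_0$, then
\[
\bP\Big(\min_\La m<(1-\eps)t\Big)\le\exp(-cN^dp(t)).
\]
The same holds if the wall is set to $-\infty$ at one given site.
\end{pro}

We first prove an inequality which is valid for every wall.

\begin{lem}\label{lem:local}
For $t>0$, $\eta\in(0,1)$ and $T\ge1$,
\[
\sum_{x\in\La:\ m_x<(1-\eta)t}P\big(\sg_x+\sqrt{G_T}\,\cN>t\big)\le\frac{GT\kappa}\eta .
\]
\end{lem}

\begin{proof}
Put $\tilde\mu=m-\Pi^Tm=\sum_{j<T}\Pi^j\mu\ge0$. Fix $x\in\La$ with $\sg_x>-\infty$ and let $Y=\s_x-(\Pi^T\s)_x$, so that $\E^+Y=\tilde\mu_x$. Under $\Prob$ the covariance of $Y$ and $\s_y$ is $k^x_y$. The variance $s^2=\|k^x\|^2$ of $Y$ satisfies $G_T^2/G\le s^2\le G_T$, and the field $\xi=\s-Yk^x/s^2$ is independent of $Y$.

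Since $k^x\ge0$, the law of $Y$ under $\Prob^+$ given $\xi$ is that of $s\cN$ conditioned to exceed a threshold. This threshold is at least $s^2(\sg_x-\xi_x)/G_T$. Use \eqref{eq:mills}, then Jensen's inequality and $\E^+\xi_x\le m_x$:
\[
\tilde\mu_x\ge\frac{s^2}{G_T}E\Big(\sg_x-m_x+\frac{G_T}s\cN\Big)^+\ge\frac1GE\big(\sg_x-m_x+\sqrt{G_T}\,\cN\big)^+ .
\]
On $A=\La\cap\{m<(1-\eta)t\}$ the right side is at least $(\eta t/G)P(\sg_x+\sqrt{G_T}\cN>t)$. On the other hand $\cG\tilde\mu=\sum_{j<T}\Pi^jm\le Tm$, so $\tilde\mu(A)\le Tt\kappa$ by \eqref{eq:cap}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:floor}]
Let $\eta=\eps/3$ and $\rho_x=P(\sg_x+\sqrt{G_T}\cN>(1-\eta)t)$. These are IID variables in $[0,1]$. If $T=T(\eps)$ is large and $K_0\ge2$, then
\[
\bE\rho_x\ge p(t)-P\big((\sqrt G-\sqrt{G_T})\cN>\eta t\big)\ge p(t)-N^{-2}\ge p(t)/2 .
\]
Let $\delta>0$, to be chosen below. In each box place $\lfloor L/l\rfloor^d$ disjoint cubic cells of side $l=\lceil(32/p(t))^{1/d}\rceil=o(N)$. Call a cell good if its $\rho$--mass is at least $1$. By Chebyshev's inequality this has probability at least $3/4$. Outside an event of probability $C\delta^{-d}\exp(-cp(t)L^d)$, at least half of the cells of every box are good. Erasing one site affects only one cell, and does not change this conclusion.

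Assume that this is the case. For a box $B$ choose $0\le\rho'\le\rho$ with mass $1$ on each good cell of $B$, and zero elsewhere. With constants depending only on $d$,
\[
\rho'(B)\ge cp(t)L^d,\qquad \cG\rho'\le C(1+p(t)L^2).
\]
By Lemma~\ref{lem:local}, applied at level $(1-\eta)t$, the set $\{m<(1-\eta)^2t\}$ has $\rho'$--mass at most $GT\kappa/\eta$. If $K_0=K_0(\eps,\delta)$ is large, this is less than $\rho'(B)/2$, and $p(t)L^2\ge1$. Then \eqref{eq:cap} yields
\[
\capa\big(B\cap\{m\ge(1-\eta)^2t\}\big)\ge c_0(d)L^{d-2}.
\]
Choose $\delta$ by Lemma~\ref{lem:wiener} for $c_0(d)$ and $\eta$. We obtain $m\ge(1-\eta)^3t\ge(1-\eps)t$ on $\La$.
\end{proof}

\begin{pro}\label{pro:UBq}
$\bP$--a.s., $\cJ_N(W_N)\preceq J\preceq\frac12\|U\|^2\preceq F_N$.
\end{pro}

\begin{proof}
For the first inequality test with $u+b\psi$. By \eqref{eq:E3} and \eqref{eq:emp}, $W_N(u_x+b)\le V(u_x)+o(N^{-2})$ uniformly on $\La$, and $b^2\kappa=o(J)$.

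For the third, Proposition~\ref{pro:floor} with $t=\ell$ shows that
\begin{equation}\label{eq:mU}
m\ge(1-\eps)U\quad\text{outside an event of probability }\exp(-c_\eps KN^{d-2}).
\end{equation}
Then $\|m\|\ge(1-\eps)\|U\|$, and we apply Lemma~\ref{lem:basic}(2).

For the second we return to the conditioning and the notation of \eqref{eq:couple}--\eqref{eq:hoeff}. Put
\[
g_i=a_iG(X_i,\cdot)/G,\qquad \tilde g_i=g_i-\bE g_i,\qquad w=\sum_i\tilde g_i .
\]
By \eqref{eq:EL}, $u+w=\cG\nu+\sum_ig_i$. We have $U\ge u$ on the support of $\nu$, and $U_{X_i}\ge s_i$ by \eqref{eq:couple}. Hence $\cE(u+w,U-u)\ge2H$, and
\begin{equation}\label{eq:dual}
\tfrac12\|U\|^2\ge\cE(u+w,U)-\tfrac12\|u+w\|^2\ge\tfrac12\|u\|^2+2H-\tfrac12\|w\|^2 .
\end{equation}
Since $\cE(g_i,\bE g_i)\ge0$, we have $\|\tilde g_i\|^2\le a_i^2/G+Cs_i^2N^{2-d}$. By \eqref{eq:apriori},
\[
\|w\|^2\le2H+o(J)+R,\qquad R=2\sum_{i<j}\cE(\tilde g_i,\tilde g_j).
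\]
The terms of $R$ are orthogonal in $L^2(\bP)$, and each is an orthogonal projection of $\cE(g_i,g_j)$. So
\[
\bE R^2\le C\Big(\sum_is_i^2\Big)^2\,\frac1{n^2}\sum_{x,y\in\La}G(x,y)^2\le CK^2N^{-2}J^2 .
\]
Thus $\bP(|R|>\eps J)$ is summable in $N$. Together with \eqref{eq:hoeff} and \eqref{eq:dual}, this gives $\frac12\|U\|^2\ge(1-2\eps)J$ for all large $N$, a.s.
\end{proof}

\begin{pro}\label{pro:UBa}
$\Ja\preceq\Fa$.
\end{pro}

\begin{proof}
If $\Ja\ge N^{d-2}(\log N)^{3/2}$, set $l=0$ and $b'=\sqrt{4G\log N}$. Otherwise set $l=\ell$ and $b'=b$. In both cases $(b+b')^2N^{d-2}=o(\Ja)$, by \eqref{eq:Ja}, and
\[
p(t+b')\le\pi(t)+N^{-2}\qquad(t\ge l).
\]
Indeed, the event $\{\sg_0\le t\}$ contributes at most $\tau(b')$ to $p(t+b')$ in the first case, and at most $e^{-b^2/2G}p(\ell)$ in the second. Testing $\Ja$ with $f+(b+b')\psi$ therefore gives
\begin{equation}\label{eq:Jprime}
\Ja\preceq J':=\inf_{f\in\cH:\,f\ge l\text{ on }\La}\Big\{\frac12\|f\|^2+\sum_{x\in\La}\pi(f_x+b)\Big\}.
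\end{equation}

Enumerate $\La=\{x_1,\dots,x_n\}$ and let $\cF_i$ be generated by $\sg_{x_1},\dots,\sg_{x_i}$. Let $f^i$ solve the obstacle problem with constraints $f\ge l$ on $\La$ and $f\ge\sg$ at $x_1,\dots,x_i$. These functions increase with $i$. Put $S=\frac12\|f^n\|^2$ and fix $\eps\in(0,1/2)$. Outside an event of probability $e^{-\Ja}$ we have $F_N\ge(1-\eps)S$. This follows from Lemma~\ref{lem:basic}(2) in the first case, and from \eqref{eq:mU} in the second.

Let $\zeta_i$ be the indicator of $\{\sg_{x_i}>f^{i-1}_{x_i}+b\}$, and $\pi_i=\bE[\zeta_i|\cF_{i-1}]$. By \eqref{eq:pyth} and \eqref{eq:sob}, $\|f^i\|^2-\|f^{i-1}\|^2\ge\zeta_ib^2/G$. Also $\pi_i\ge\pi(f^n_{x_i}+b)$. Hence
\begin{equation}\label{eq:count}
\sum_i\zeta_i\le\frac{2GS}{b^2},\qquad\sum_i\pi_i\ge J'-S .
\end{equation}
For large $N$ we have $2G/b\le\eps$ and $\bE[e^{-b\zeta_i}|\cF_{i-1}]\le e^{-(1-2\eps)\pi_i}$. Consequently
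\[
1\ge\bE\exp\sum_i\big((1-2\eps)\pi_i-b\zeta_i\big)\ge e^{(1-2\eps)J'}\,\bE e^{-(1-\eps)S}.
\]
We conclude that $\bE e^{-F_N}\le e^{-(1-2\eps)J'}+e^{-\Ja}$, and \eqref{eq:Jprime} ends the proof.
\end{proof}

Theorem~\ref{th:main} is the combination of Propositions~\ref{pro:LBq}, \ref{pro:LBa}, \ref{pro:UBq} and~\ref{pro:UBa}. We have also shown that
\begin{equation}\label{eq:FJ}
F_N\sim\tfrac12\|U\|^2\sim J\qquad\bP\text{--a.s.}
\end{equation}

\section{Entropic repulsion}\label{sec:height}

The lower bound in Theorem~\ref{th:height} is \eqref{eq:mU}. The upper bound holds with an additive error.

\begin{pro}\label{pro:up}
$\bP$--a.s., for all large $N$,
\[
m\le U+b+1\le h+b+1+\cG\big((\sg-h)^+\one_\La\big)\qquad\text{on }\La .
\]
\end{pro}

\begin{proof}
Apply parts (4) and (1) of Lemma~\ref{lem:basic} with $f=U+b\psi$, and then \eqref{eq:E1}. For $x\in\La$,
\[
m_x-U_x-b\le\sum_{y\in\La}G(x,y)|v'(U_y+b-\sg_y)|\le Ce^{-b^2/2G}\sum_{y\in\La}G(x,y)\tau(\ell-\sg_y).
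\]
The last sum has independent terms in $[0,G]$ and mean at most $CK$. For a large $C'$, it exceeds $C'K$ with probability at most $e^{-K}$. Since $ne^{-K}$ is summable and $Ke^{-b^2/2G}\to0$, the first inequality follows. The second holds by the minimality of $U$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:height}]
As $U\ge\ell\gg b$ on $\La$, \eqref{eq:mU} and Proposition~\ref{pro:up} give $m/U\to1$ uniformly on $\La$. Both functions are harmonic outside $\La$ and vanish at infinity, so the maximum principle extends this to $\Z^d$. The second statement follows from Lemma~\ref{lem:basic}(5).
\end{proof}

\section{Rapidly varying and power law regimes}\label{sec:regimes}

In this section $\Sigma_j=\sum_{x\in\La}((\sg_x-h)^+)^j$ for $j=1,2$.

\subsection{The rapidly varying regime}
We prove Theorem~\ref{th:crit}. For $t=t_N\ge c\sqrt{\log N}$, along any subsequence of values of $N$,
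\begin{align}
N^2p(t)\to\infty\quad&\Longrightarrow\quad\kappa t^2/2\preceq F_N\quad\bP\text{--a.s.},\label{eq:A}\\
N^2p(t)/t^2\to\infty\quad&\Longrightarrow\quad\kappa t^2/2\preceq\Fa,\label{eq:B}\\
N^2p(t)/t^2\to0\quad&\Longrightarrow\quad\Fa\preceq\kappa t^2/2.\label{eq:C}
\end{align}
The first two follow from Proposition~\ref{pro:floor} and Lemma~\ref{lem:basic}(2). The third follows from Proposition~\ref{pro:LBa}, by testing with $t\psi$.

\emph{Part (1).} Assume \eqref{eq:R0}. Then \eqref{eq:A} applies to $t=(1-\eps)h$, so $\kappa h^2/2\preceq F_N$. In the same way Proposition~\ref{pro:floor} gives $h\preceq\min_\La m$.

For each $j\ge1$, iterating \eqref{eq:R0} shows that $p(\lambda t)\le C_j\lambda^{-j-1}p(t)$ for all $\lambda\ge1$ and large $t$. By dominated convergence,
\begin{equation}\label{eq:mom}
\bE\big((\sg_0-h)^+\big)^j\le2jh^j\int_1^\infty(\lambda-1)^{j-1}p(\lambda h)\,\dd\lambda=o(h^jN^{-2}).
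\end{equation}
Thus $\Sigma_2/(N^{d-2}h^2)$ has mean $o(1)$ and fourth central moment $O(N^{-2(d-2)})$, so it tends to $0$ a.s. Lemma~\ref{lem:basic}(3) with $f=h\psi$, together with \eqref{eq:E2} and \eqref{eq:emp}, gives $F_N\preceq\kappa h^2/2$.

Moreover $\Sigma_1^2\le2n\hat p(h)\Sigma_2$, so $\Sigma_1=o(N^{d-2}h)$. By Proposition~\ref{pro:up} the average of $m$ on $\La$ is at most $h+b+1+CN^{2-d}\Sigma_1=(1+o(1))h$. The statement on the height follows from the lower bound on $m$ and Lemma~\ref{lem:basic}(5).

Conversely, suppose that the asymptotic formula holds for $D$ and for $2D$. Since $(2D)_N=D_{2N}$ and $\mathrm{Cap}(2D)=2^{d-2}\mathrm{Cap}(D)$, we get $h_{2N}\sim h_N$. Fix $\lambda>1$ and $j\ge1$. For large $N$ and $h_N\le t<h_{N+1}$ we then have $\lambda t\ge h_{2^jN}$, so $p(\lambda t)\le4^{1-j}p(t)$. This is \eqref{eq:R0}.

\emph{Part (2).} Applying \eqref{eq:R1} twice with $\sqrt\lambda$ gives $t^2p(\lambda t)/p(t)\to0$. So \eqref{eq:B} applies to $t=h/\lambda$ for every $\lambda>1$, and \eqref{eq:C} applies to $t=h$. Hence $\Fa\sim\kappa h^2/2\sim F_N$ a.s.

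If \eqref{eq:R1} fails, there are $\lambda>1$ and $t_j\to\infty$ with $p(\lambda t_j)\ge cp(t_j)/t_j$. Choose $N_j$ with $N_j^2p(t_j)\sim t_j^{3/2}$. As $p(t)\ge e^{-Ct^2}$ for large $t$, we have $t_j\ge c\sqrt{\log N_j}$. Now \eqref{eq:A} applies to $\lambda t_j$ and \eqref{eq:C} to $t_j$. So $\liminf F_N/\Fa\ge\lambda^2$ a.s. along $(N_j)$, and there is no convergence to $1$ in probability. \qed

\begin{rem}\label{rem:logn}
If $\log\sg_0$ has the law of $s\cN$, $s>0$, then $\log p(t)=-(\log t)^2/2s^2+O(\log\log t)$. Hence \eqref{eq:R0} holds and $N^2p(h/\lambda)=h^{s^{-2}\log\lambda+o(1)}$. For $t=h/\lambda$ we may use \eqref{eq:B} when $\lambda>e^{2s^2}$ and \eqref{eq:C} when $\lambda<e^{2s^2}$. Therefore $F_N/\Fa\to e^{4s^2}$ a.s.
\end{rem}

\subsection{The power law regime}
We need the continuum limit of the variational problem.

\begin{lem}\label{lem:cont}
Let $w_N\ge0$ be nonincreasing functions and $r_N,\theta,\beta>0$. Suppose that $N^2r_N^{-2}w_N(r_Nt)\to\theta t^{-\beta}$ for every $t>0$. Then
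\[
\cJ_N(w_N)\sim\theta^{2/(2+\beta)}I_\beta(D)N^{d-2}r_N^2,
\]
and minimizers $f^N$ satisfy $f^N_{\lfloor N\cdot\rfloor}/r_N\to\theta^{1/(2+\beta)}f_\beta$ in $L^2(D)$. The same is true under a constraint $f\ge l_N$ on $\La$, if $l_N=o(r_N)$.
\end{lem}

\begin{proof}
Replacing $r_N$ by $\theta^{1/(2+\beta)}r_N$, we may assume $\theta=1$. By monotonicity the assumed convergence is locally uniform in $t>0$. For the upper bound test with $r_Ng(\cdot/N)$, where $0\le g\in C_c^\infty$ is positive on $\overline D$. Such $g$ approach the value $I_\beta(D)$: take nonnegative smooth approximations of $f_\beta$ and add a small multiple of a cutoff function equal to $1$ on $D$.

For the lower bound let $f^N\ge0$ be asymptotically minimizing, and let $g_N$ be the multilinear interpolation of $x/N\mapsto f^N_x/r_N$. By convexity,
\[
\frac1{2d}\int|\nabla g_N|^2\le N^{2-d}r_N^{-2}\|f^N\|^2=O(1).
\]
Along subsequences $g_N$ converges to some $g\ge0$, weakly in $\dot H^1$ and in $L^2_{\rm loc}$. The step functions $f^N_{\lfloor N\cdot\rfloor}/r_N$ are within $O(1/N)$ of $g_N$ in $L^2$, so we may assume that they converge to $g$ almost everywhere. Lower semicontinuity and Fatou's lemma bound the limit inferior of the rescaled functional from below by $\frac1{4d}\int|\nabla g|^2+\int_Dg^{-\beta}$. This proves the lower bound and forces $g=f_\beta$.
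\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:power}]
Regular variation gives $p\sim\pi$ at infinity and $\ell=o(h)$. Part (3) follows from Theorem~\ref{th:main} and Lemma~\ref{lem:cont}, with $w_N=p$ and $r_N=\hat h_N$.

(1) By Karamata's theorem, $\bE((\sg_0-r)^+)^2\sim2r^2\pi(r)/((\alpha-1)(\alpha-2))$ as $r\to\infty$. So $N^2h^{-2}\bE V(th)\to\theta t^{2-\alpha}$ for $t>0$. For any $\eps>0$, Borel--Cantelli applied to the sites shows that a.s. $\max_\La\sg\le N^{d/\alpha+\eps}$ for large $N$. This level is much larger than $h$, so truncating $\sg$ there changes $\bE V(th)$ by a factor $1+o(1)$. The truncated sum $nV(th)$ has mean $N^{d-2+4/\alpha+o(1)}$, and its terms are at most $N^{2d/\alpha+2\eps}$. Since $\alpha>2$, the second exponent is the smaller one for small $\eps$. The Chernoff bound gives $V(th)\sim\bE V(th)$ a.s., for rational $t$ and then for all $t>0$ by monotonicity. Now \eqref{eq:FJ} and Lemma~\ref{lem:cont} give the asymptotics of $F_N$, and the limit of $u_{\lfloor N\cdot\rfloor}/h$.

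The function $f$ in \eqref{eq:trial} equals $u$ outside $o(n)$ sites. By \eqref{eq:pyth} and \eqref{eq:FJ} it satisfies $\|f-U\|^2\le C\eps J$. By \eqref{eq:sob}, the average of $|f-U|$ on $\La$ is then at most $C\sqrt\eps\,h$. As $\eps$ is arbitrary, $U/h$ has the same limit in measure as $u/h$. So does $m/h$, by Theorem~\ref{th:height}.

(2) Let $M(t)=|\{x\in\La:\sg_x>th\}|$. By the Chernoff bound, a.s. $N^{2-d}M(t)\to|D|t^{-\alpha}$ for all $t>0$. Since $\Sigma_2=2h^2\int_1^\infty(t-1)M(t)\,\dd t$ and $\alpha\le2$, Fatou's lemma gives $N^{d-2}h^2=o(\Sigma_2)$. Testing with $h\psi$ then shows that $J\preceq\Sigma_2/2G$.

Next, $\Sigma_1\le thM(1)+(M(t)\Sigma_2)^{1/2}$ for every $t\ge1$, so $\Sigma_1^2=o(N^{d-2}\Sigma_2)$. We have $((\sg_x-\bar u)^+)^2\ge a^2-2a\bar u$ with $a=(\sg_x-h)^+$. Hence \eqref{eq:ubar} yields
\[
J\ge cN^{d-2}\bar u^2+\frac{\Sigma_2-2\bar u\Sigma_1}{2G}\ge\frac{\Sigma_2}{2G}-CN^{2-d}\Sigma_1^2=(1-o(1))\frac{\Sigma_2}{2G}.
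\]
By \eqref{eq:FJ}, $F_N\sim\Sigma_2/2G$.

If $\alpha<2$, Karamata's theorem and the Chernoff bound give $\sum_{x\in\La}(\sg_x^+\wedge h)^2=O(N^{d-2}h^2)$ a.s. By the triangle inequality, $\Sigma_2\sim\sum_{x\in\La}(\sg_x^+)^2$. The classical stable limit theorem applies to this sum.
\end{proof}

\section{The almost Gaussian regime: quenched versus annealed}\label{sec:gap}

We prove Theorem~\ref{th:gap}. Under \eqref{eq:gauss} we have $h^2\sim4(G+Q)\log N$, so that
\begin{equation}\label{eq:gamma}
n\exp\Big(-\frac{(1+o(1))h^2}{G+2Q}\Big)=N^{\gamma+o(1)} .
\end{equation}
Let $Z=e^{-F_N}$. For $x\in\La$, let $Z^x$ be the probability of the constraints in $\La\setminus\{x\}$, and let $q_x(s)$ be the probability of $\{\s_x<s\}$ given these constraints. Neither depends on $\sg_x$, and $Z=Z^x(1-q_x(\sg_x))$. By FKG, $q_x(s)$ is nonincreasing in the wall and $1-q_x(s)\ge\tau(s)$.

We use the enumeration and the filtration from the proof of Proposition~\ref{pro:UBa}. For $x=x_i$ put
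\[
\bar q_i(s)=\frac{\bE[Z^xq_x(s)\,|\,\cF_{i-1}]}{\bE[Z^x\,|\,\cF_{i-1}]}\le1-\tau(s).
\]
Let $\langle\cdot\rangle$ denote integration in $s$ against the law of $\sg_0$. Then
\[
\frac{\bE[Z|\cF_i]}{\bE[Z|\cF_{i-1}]}=\frac{1-\bar q_i(\sg_{x_i})}{\langle1-\bar q_i\rangle}.
\]
With $\Psi(r)=r-1-\log r$, it follows that
\begin{equation}\label{eq:tele}
\bE F_N-\Fa=\sum_{i=1}^n\bE\Gamma_i,\qquad
\Gamma_i=\log\langle1-\bar q_i\rangle-\langle\log(1-\bar q_i)\rangle
=\Big\langle\Psi\Big(\frac{1-\bar q_i}{\langle1-\bar q_i\rangle}\Big)\Big\rangle .
\end{equation}
All terms are integrable, because $-\log\tau(s)\le C\omega(s)$ with $\omega(s)=1+(s^+)^2$.

\subsection{Upper bounds}

\begin{pro}\label{pro:gapup}
Both $\bE F_N-\Fa$ and $\var_{\bP}(F_N)$ are at most $N^{\gamma+o(1)}$.
\end{pro}

\begin{proof}
Fix a small $\eps>0$, and set $h'=(1-\eps)^2h$ and $\chi(s)=\exp(-((h'-s)^+)^2/2G)$. Let $B_x$ be the event that the conditional mean at $x$ is below $h'$ when the wall is erased at $x$. Proposition~\ref{pro:floor} with $t=(1-\eps)h$ gives $\bP(B_x)\le\exp(-N^{d-2+\eps})$. By Lemma~\ref{lem:basic}(5), for $x=x_i$,
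\begin{equation}\label{eq:qbound}
q_x\le\chi+\one_{B_x},\qquad\bar q_i\le\chi+\beta_i,\qquad
\beta_i=\frac{\bE[Z^x\one_{B_x}|\cF_{i-1}]}{\bE[Z^x|\cF_{i-1}]}\le1 .
\end{equation}

We claim that $\max_i\bE\beta_i$ decays faster than any power of $N$. Let $y=N^{d-2}(\log N)^3$. If \eqref{eq:emp} holds and $\max_\La\sg\le\log N$, then Lemma~\ref{lem:basic}(3) with $f=h\psi$ and \eqref{eq:E2} give $F_N\le y$. So $\bP(F_N>y)$ decays faster than any power. When $\bP(F_N>y|\cF_{i-1})\le1/2$, the denominator of $\beta_i$ is at least $e^{-y}/2$. Therefore
\[
\bE\beta_i\le2\bP(F_N>y)+2e^y\,\bP(B_x),
\]
which proves the claim.

Now $\log r\le r-1$, and $\Psi(1-q)\le q^2(1-\log(1-q))$ for $q\in[0,1)$. Hence
\[
\Gamma_i\le\langle\Psi(1-\bar q_i)\rangle\le C\langle\omega\bar q_i^{\,2}\rangle\le C\langle\omega^2\chi^2\rangle+C\beta_i .
\]
Similarly $-\log(1-q)\le q(1-\log(1-q))$, and the Efron--Stein inequality gives
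\[
\var_{\bP}(F_N)\le\sum_{x\in\La}\bE\log^2(1-q_x(\sg_x))\le C\sum_{x\in\La}\big(\langle\omega^2\chi^2\rangle+\bP(B_x)\big).
\]
By \eqref{eq:gauss} and Laplace's method,
\[
-\log\langle\omega^2\chi^2\rangle\sim\min_s\Big\{\frac{s^2}{2Q}+\frac{(h'-s)^2}G\Big\}=\frac{h'^2}{G+2Q}.
\]
Let $\eps\searrow0$ and use \eqref{eq:gamma}.
\end{proof}

\subsection{Lower bounds}

\begin{pro}\label{pro:gaplow}
$\bE F_N-\Fa\ge N^{\gamma+o(1)}$.
\end{pro}

\begin{proof}
The argument of $\Psi$ in \eqref{eq:tele} is at most $1/\langle\tau\rangle$, and $\Psi(r)\ge c(r-1)^2$ in this range. So $\Gamma_i$ is at least $c$ times the variance of $\bar q_i$ under $\langle\cdot\rangle$. Fix a real $s_0$ with $\pi(s_0)\le1/2$, and set $s_*=2Qh/(G+2Q)$. Since $\bar q_i$ is nondecreasing in $s$, Jensen's inequality gives
\begin{equation}\label{eq:Glow}
\bE\Gamma_i\ge c\,\pi(s_*)\big(\bE\bar q_i(s_*)-\bE\bar q_i(s_0)\big)^2 .
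\end{equation}
By \eqref{eq:qbound}, $\bE\bar q_i(s_0)\le\exp(-(1-o(1))h^2/2G)$. For $x=x_i$, both $Z^x$ and $q_x(s_*)$ are nonincreasing in the wall. Harris' inequality for the unrevealed sites therefore gives $\bE\bar q_i(s_*)\ge\bE q_x(s_*)$. It remains to bound this from below.

Fix $T$ and a small $\eps>0$, and suppose that $B=\{y\in\Z^d:|y-x|\le T\}$ lies in $\La$. With $\bP$--probability $1-o(1)$, uniformly in $x$,
\[
\sg_y\le\eps h\quad\text{and}\quad|m_y-h|\le\eps h\qquad\text{for all }y\in B .
\]
The lower bound on $m$ comes from Proposition~\ref{pro:floor}. The upper bound comes from Proposition~\ref{pro:up}, whose last term has mean $o(h)$ at each site by \eqref{eq:mom}. For such a wall, Lemma~\ref{lem:basic}(5) shows that
\[
A=\Omega^+_{N,\sg}\cap\{|\s_y-h|\le2\eps h\text{ for all }y\in B\}
\]
has $\Prob(A)\ge Z/2$. Let $a=h-s_*+3\eps h$ and $g=ak^x/G_T$. If $\s+g\in A$, then $\s_x<s_*$, and $\s\ge s_*-5\eps h\ge\sg$ on $B$. As $g$ vanishes outside $B$, we also have $\s\in\Omega^+_{N,\sg}$. On $A$ the variable $Y=\s_x-(\Pi^T\s)_x$ is at least $-4\eps h$. By the Cameron--Martin formula,
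\[
q_x(s_*)\ge\Prob^+(\s_x<s_*)\ge\frac1Z\E\big[e^{aY/G_T-\|g\|^2/2};A\big]\ge\frac12\exp\Big(-4\eps ha-\frac{a^2}{2G_T}\Big).
\]
Since $\eps$ and $T$ are arbitrary, $\bE q_x(s_*)\ge\exp(-(1+o(1))(h-s_*)^2/2G)$, uniformly over the $n(1-o(1))$ sites at distance at least $\sqrt N$ from $\Z^d\setminus\La$. This is much larger than $\bE\bar q_i(s_0)$. Finally
\[
\frac{s_*^2}{2Q}+\frac{(h-s_*)^2}G=\frac{h^2}{G+2Q},
\]
and we conclude by \eqref{eq:Glow}, \eqref{eq:tele} and \eqref{eq:gamma}.
\end{proof}

These two propositions give the first assertion of Theorem~\ref{th:gap}. In case (1) we have $\gamma<0$, so $\bE\Psi(Z/\bE Z)=\bE F_N-\Fa\to0$, and $Z/\bE Z\to1$ in probability. In case (2) we have $\gamma>0$, and Chebyshev's inequality gives $(F_N-\Fa)/(\bE F_N-\Fa)\to1$ in probability. \qed

\end{document}
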